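\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[totalwidth=14cm,totalheight=20cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\im}{im}

\title[A short proof of the CMC foliation theorem]{A short proof of the constant mean curvature foliation of domains of dependence in $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
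Tamburelli proved that the domain of dependence of a quasi-circle in the boundary of $AdS_3$ has a unique foliation by constant mean curvature surfaces with bounded second fundamental form, and that each leaf yields a quasi-conformal extension of the corresponding quasi-symmetric homeomorphism. We give a short proof of the whole statement. It rests on one explicit gradient estimate and on textbook elliptic theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Space-like surfaces in Anti-de Sitter space have served as a tool in Teichm\"uller theory ever since \cite{Mess}. The graph of a quasi-symmetric homeomorphism $\phi$ of the circle can be drawn in the boundary of $AdS_3$, where it is called a quasi-circle, and a suitable surface spanning it gives an extension of $\phi$ to the disc. Bonsante and Schlenker \cite{BS10} carried this out for maximal surfaces. Barbot, B\'eguin and Zeghib \cite{BBZ} had foliated the domain of dependence by surfaces of constant mean curvature $H$, or $H$-surfaces, when $\phi$ conjugates two cocompact Fuchsian groups. The case of a general quasi-circle, raised in \cite[Question 8.3]{questions}, was settled by Tamburelli \cite{Tam}. We give a new proof of that result.

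\begin{main}
Let $\Gamma\subset\partial_\infty AdS_3$ be the graph of a quasi-symmetric homeomorphism $\phi$.
\begin{enumerate}[\rm(i)]
\item For every $H\in\R$ there is exactly one properly embedded space-like $H$-surface $S_H$ with asymptotic boundary $\Gamma$.
\item The surfaces $S_H$ foliate the domain of dependence $D(\Gamma)$. By {\rm(i)}, this is its only foliation by constant mean curvature surfaces spanning $\Gamma$.
\item Each $S_H$ is complete, has bounded second fundamental form, and is uniformly negatively curved.
\item The Gauss maps $\Pi_l,\Pi_r\colon S_H\to\h^2$ are diffeomorphisms, and $\Pi_r\circ\Pi_l^{-1}$ is an area-preserving quasi-conformal extension of $\phi$.
\end{enumerate}
\end{main}

The proof in \cite{Tam} approximates $\Gamma$ by curves to which \cite{BBZ} applies. It uses the constant Gauss curvature surfaces of \cite{BS18} as barriers, the gradient estimate of \cite{Bar84}, and a maximum principle at infinity. The closest later work is that of Trebeschi \cite{Tre}, who treats all admissible boundaries in all dimensions, removes the curvature hypothesis from the uniqueness statement, and shows that the foliation is analytic. That proof needs no group action. It relies on estimates and compact solutions due to Bartnik and Ecker \cite{Bar88,Eck}, and on barriers that keep the surfaces away from $\partial D(\Gamma)$. For $H=0$ there are also proofs by pseudo-holomorphic curves \cite{LTW} and by a continuity method at infinity \cite{SST}.

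We use none of these results. Two observations replace them. First, an entire space-like surface is the graph of a $1$-Lipschitz function $u$ on a hemisphere, and the mean curvature equation does not involve $u$ itself. Uniqueness is therefore the classical comparison principle. Second, if $X$ is the position vector of an $H$-surface spanning $\Gamma$ and $N$ is its unit normal, then
\[
|p\cdot N|\le(7+16|H|)\,(2+p\cdot X)\qquad\text{for every }p\in D(\Gamma),
\]
where the dot is the bilinear form of $\R^{2,2}$. A local version of this inequality follows from one application of the maximum principle. As $D(\Gamma)$ contains a basis of $\R^{2,2}$, it bounds $N$ on compact sets without any information on the position of the surface, so no interior barrier is needed. The same inequality gives completeness, the compactness behind the curvature bound, and the boundary values of the Gauss maps.

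Several ideas come from earlier work. The proof of the inequality follows the cut-off method of Cheng and Yau \cite{CY} and Bartnik \cite{Bar84}. Related scale-invariant bounds for maximal submanifolds already known to be complete are in \cite{LT,MV}. Comparison on compact domains, and the solution of the Dirichlet problem through a boundary gradient estimate, are classical; see \cite{BaSi} and, in Anti-de Sitter space, \cite{Bay}. The use of isometries to bring a maximum into the interior appears in \cite{Tre}. The limiting argument of Section~\ref{sec:curv} is adapted from \cite{BS10,Tam}.

\subsection*{Outline of the paper} Sections~\ref{sec:ads} and~\ref{sec:qs} fix the notation. Uniqueness is proved in Section~\ref{sec:uniq}, and the foliation is constructed in Section~\ref{sec:exist}. Section~\ref{sec:curv} bounds the principal curvatures, and Section~\ref{sec:appl} produces the quasi-conformal extensions.

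\section{Anti-de Sitter space}\label{sec:ads}

We describe two models of $AdS_3$ and the basic formulas for space-like surfaces. A general reference is \cite{BS20}.

\subsection*{The quadric model} Identify $\R^{2,2}$ with $\C^2$. For $x=(z,w)$ and $x'=(z',w')$ put
\[
x\cdot x'=\operatorname{Re}(w\bar w'-z\bar z').
\]
Then $AdS_3=\{x\cdot x=1\}$, with Lorentzian metric $-dx\cdot dx$, and $\partial_\infty AdS_3$ is the set of null rays. We write $o=(0,1)$, and $\|x\|$ for the Euclidean norm. The group $G=SO_0(2,2)$ acts transitively on the past-directed unit time-like tangent vectors. The \emph{domain of dependence} of a closed curve $\Gamma\subset\partial_\infty AdS_3$ is the open set
\[
D(\Gamma)=\{p\in AdS_3 : p\cdot\xi>0\text{ for all }\xi\in\Gamma\}.
\]
The paper \cite{Tam} works in the quotient by $\pm1$. This makes no difference, because $D(\Gamma)$ projects diffeomorphically onto the set of points whose dual plane misses the image of $\Gamma$.

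\subsection*{A product model} Let $\Omega=\{(\zeta,h)\in\C\times\R: |\zeta|^2+h^2=1,\ h>0\}$ be the open hemisphere, with its round metric $g_\Omega$ and gradient $D$. The map
\[
(\zeta,h,t)\longmapsto h^{-1}(\zeta,e^{it})
\]
identifies $\Omega\times\R/2\pi\Z$ with $AdS_3$. The metric becomes $h^{-2}(g_\Omega-dt^2)$, and $t$ increases towards the future. The point $o$ lies over the pole, at $t=0$.

We call a space-like surface \emph{entire} if it is smooth, connected, properly embedded and without boundary. Its projection to $\Omega$ is then a proper local diffeomorphism, hence a diffeomorphism. So the entire surfaces are the graphs of smooth functions $u\colon\Omega\to\R$ with $|Du|<1$. Such a function has a $1$-Lipschitz extension to $\overline\Omega$. If $\tau(\theta)=u(e^{i\theta},0)$ is its boundary value, the asymptotic boundary of the graph is the curve of rays
\[
\Gamma_\tau=\{(e^{i\theta},e^{i\tau(\theta)}):\theta\in\R/2\pi\Z\}.
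\]
This curve determines $\tau$ up to a multiple of $2\pi$. With a suitable choice of that multiple,
\begin{equation}\label{eq:o}
o\in D(\Gamma_\tau)\iff|\tau|<\pi/2 .
\end{equation}
We say that $\Gamma_\tau$ is \emph{admissible} if $\tau$ is $1$-Lipschitz and $\max\tau-\min\tau<\pi$.

\begin{lemma}\label{lm:inside}
An entire surface lies in the domain of dependence of its asymptotic boundary.
\end{lemma}
\begin{proof}
Move a given point of the surface to $o$ by an element of $G$. We may take $u=0$ at the pole, and then $|Du|<1$ gives $|\tau|<\pi/2$.
\end{proof}

\subsection*{Space-like surfaces} Let $S$ be a space-like surface, with position vector $X$, induced metric $I$ and \emph{past}-directed unit normal $N$. Its shape operator is $B=dN$, which agrees with the sign convention of \cite{Tam}. We write its principal curvatures as $H\pm\lambda$ with $\lambda\ge0$, and put $k=\sqrt{1+H^2}$. By the Gauss equation, the curvature of $I$ is $K=\lambda^2-k^2$.

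Assume that $H$ is constant. The formula $\nabla^2X=I\,X+I(B\cdot,\cdot)N$ and the Codazzi equation give
\begin{equation}\label{eq:XN}
\Delta X=2X+2HN,\qquad \Delta N=|B|^2N+2HX .
\end{equation}
For $p\in\R^{2,2}$ put $f=p\cdot X$ and $g=p\cdot N$. Then $p=fX+gN-\nabla f$, so
\begin{equation}\label{eq:fg}
\begin{aligned}
|\nabla f|^2&=f^2+g^2-p\cdot p, &\qquad \nabla g&=B\nabla f,\\
\Delta f&=2f+2Hg, & \Delta g&=|B|^2g+2Hf .
\end{aligned}
\end{equation}
The Killing field $\partial_t$ is the skew-symmetric linear map $T(z,w)=(0,iw)$. On the graph of $u$, the function $v=-N\cdot TX$ satisfies
\begin{equation}\label{eq:v}
v=\frac{1}{h\sqrt{1-|Du|^2}},\qquad \Delta v=(2+|B|^2)\,v .
\end{equation}
The second identity follows from \eqref{eq:XN}. The cross term $2\sum_j Be_j\cdot Te_j$ vanishes, as one sees in a principal frame $(e_j)$.

\section{Quasi-symmetric homeomorphisms and Gauss maps}\label{sec:qs}

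To pass from surfaces to maps of the disc, we regard $(z,w)$ as the matrix $\left(\begin{smallmatrix}w&z\\ \bar z&\bar w\end{smallmatrix}\right)$. Then $x\cdot x=\det x$, the quadric is $SU(1,1)$, the point $o$ is the identity, and $G$ acts by $x\mapsto A_lxA_r^{-1}$ with $A_l,A_r\in SU(1,1)$. A null vector $\xi=(e^{i\theta},e^{it})$ has rank one. Its image and its kernel are points of the unit circle $S^1\subset\C\mathbb P^1$:
\begin{equation}\label{eq:pi}
\pi_l(\xi)=\im\xi=e^{i(\theta+t)},\qquad \pi_r(\xi)=\ker\xi=-e^{i(\theta-t)} .
\end{equation}
This identifies $\partial_\infty AdS_3/\pm1$ with $S^1\times S^1$, on which $G$ acts by the pairs of M\"obius maps $(A_l,A_r)$.

The graph of an orientation-preserving homeomorphism $\phi$ of $S^1$ has two opposite lifts to $\partial_\infty AdS_3$, and we fix one. Along it both $\theta+t$ and $\theta-t$ increase strictly. It is therefore a curve $\Gamma_\tau$ with $\tau$ strictly distance-decreasing, and so it is admissible.

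\begin{defi}
The homeomorphism $\phi$ is \emph{quasi-symmetric}, and its graph is a \emph{quasi-circle}, if for some $M$
\begin{equation}\label{eq:qs}
\big|\log|cr(\phi(Q))|\big|\le M\quad\text{whenever } cr(Q)=-1 .
\end{equation}
Here $Q=(a_1,a_2,a_3,a_4)$ is a quadruple in $S^1$ and $cr(Q)=\frac{(a_4-a_1)(a_3-a_2)}{(a_2-a_1)(a_3-a_4)}$.
\end{defi}

The action of $G$ replaces $\phi$ by $A_r\phi A_l^{-1}$, so it preserves $M$.

Let $\h^2$ be the hyperboloid of past-directed unit time-like vectors at $o$. Each $m\in\h^2$ is traceless with determinant $1$, so $m^2=-1$. Sending $m$ to its fixed point in the unit disc identifies $\h^2$ with the Poincar\'e disc. If $m_n$ diverges in $\h^2$ and $m_n/\|m_n\|\to m$, then $m^2=0$. The fixed points are eigenlines, so they converge to the point $\ker m=\im m$ of $S^1$.

The \emph{Gauss maps} of a space-like surface $S$ are
\[
\Pi_l=NX^{-1}\colon S\to\h^2,\qquad \Pi_r=X^{-1}N\colon S\to\h^2 .
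\]
They are the two projections of \cite{Mess,KS,BS10,Tam}, written in matrix form as in \cite{BS20}.

\section{Uniqueness of $H$-surfaces}\label{sec:uniq}

The area of the graph of $u$ is $\int h^{-2}\sqrt{1-|Du|^2}$. By the first variation formula, the graph is an $H$-surface exactly when
\begin{equation}\label{eq:cmc}
\mathcal H(u):=-\frac{h^3}{2}\,\dive\left(\frac{Du}{h^2\sqrt{1-|Du|^2}}\right)=H .
\end{equation}
By a \emph{solution} we always mean a smooth one with $|Du|<1$. For example, if $|c|<\pi/2$ and $u=\arcsin(h\sin c)$, then $Du/\sqrt{1-|Du|^2}=\tan c\,Dh$. Since $\dive(h^{-2}Dh)=-2h^{-3}$, we get
\begin{equation}\label{eq:umb}
\mathcal H\big(\arcsin(h\sin c)\big)=\tan c .
\end{equation}

\begin{prop}\label{prop:comp}
For $j=1,2$, let $u_j$ be a solution of $\mathcal H(u_j)=H_j$ on $\Omega$ with boundary value $\tau_j$. If $H_1\le H_2$ and $\tau_1\le\tau_2$, then $u_1\le u_2$. If also $H_1<H_2$, then $u_1<u_2$ in $\Omega$. In particular, a curve bounds at most one entire $H$-surface for each $H$.
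\end{prop}
\begin{proof}
The operator $-\mathcal H$ is elliptic on the convex set $\{|Du|<1\}$ and depends on $u$ only through its derivatives. Integrating its linearization along the segment from $u_2$ to $u_1$ gives
\[
L(u_1-u_2)=H_2-H_1\ge0,
\]
where $L$ is linear and elliptic, with smooth coefficients and no term of order zero. By the strong maximum principle \cite[Theorem 3.5]{GT}, either $u_1-u_2$ is constant, in which case $H_1=H_2$, or it does not attain its maximum in $\Omega$. As it is continuous on the compact set $\overline\Omega$, both claims follow.
\end{proof}

\section{Existence of the foliation}\label{sec:exist}

We now prove parts (i) and (ii) of the Main Theorem. Quasi-symmetry plays no role in them.

\begin{teo}\label{thm:fol}
An admissible curve $\Gamma$ bounds a unique entire $H$-surface $S_H$ for every $H\in\R$. These surfaces depend continuously on $H$ in the $C^\infty_{loc}$ topology and foliate $D(\Gamma)$.
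\end{teo}

Put $\Omega_\epsilon=\{h>\epsilon\}\subset\Omega$. We regard boundary values on $\partial\Omega_\epsilon$ as functions of $\theta=\arg\zeta$. We use the following standard fact. It consists of the H\"older estimates for the gradient \cite[Theorems 13.1 and 13.2]{GT}, followed by the Schauder theory \cite[Chapter 6]{GT}.

\begin{enumerate}
\item[(R)] Consider a family of solutions of \eqref{eq:cmc} on an open set $U\subset\Omega$, with $u$ and $H$ uniformly bounded and $|Du|$ uniformly bounded away from $1$. Then the family is bounded in $C^\infty_{loc}(U)$. If $U=\Omega_\epsilon$ with $\epsilon>0$, the solutions lie in $C^{2,\alpha}(\overline U)$, and their boundary values are bounded in $C^\infty$, then the family is bounded in $C^\infty(\overline U)$.
\end{enumerate}

\subsection*{The gradient estimate} From now on $C=7+16|H|$.

\begin{lemma}\label{lm:grad}
Let $S$ be a space-like $H$-surface without boundary. Let $p\in AdS_3$ and $R>0$, and put $F=2+p\cdot X$. If the set $\{F\le R\}\subset S$ is compact, then
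\[
|p\cdot N|\le C\,\frac{R^2}{(R-F)^2}\,F\qquad\text{on }\{F<R\}.
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:fg} with $p\cdot p=1$, and assume that $\{F<R\}$ is not empty. At a critical point of $f$ we have $f^2+g^2=1$. Looking at the minimum of $f$, we find $f\ge-1$. Hence $F\ge1$ and $|f|\le F$.

We must show that $W=(R-F)^2|g|/F$ is at most $CR^2$ on $\{F\le R\}$. Unless $W$ vanishes identically, it has a positive maximum at a point where $F<R$. It suffices to prove that $s=|g|/F\le C$ at that point. The identities \eqref{eq:fg} are unchanged when $g$, $B$ and $H$ all change sign, so we may assume $g>0$ there. If $\nabla f=0$, then $s\le1$ and we are done. Suppose $\nabla f\ne0$, and put
\[
a=\frac1F+\frac2{R-F},\qquad\text{so that}\qquad aF\ge1,\qquad a':=\frac{da}{dF}\le\frac{a^2}2 .
\]
The condition $\nabla\log W=0$ reads $B\nabla f=\nabla g=ag\,\nabla f$. Thus $\mu=ag$ is a principal curvature, and
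\[
|B|^2=\mu^2+(2H-\mu)^2\ge2\mu^2-4|H|\mu .
\]
Since $|\nabla f|^2\le g^2+F^2$, we obtain
\begin{align*}
0\ge\Delta\log W&=\frac{\Delta g}{g}-a\,\Delta f-(a^2+a')|\nabla f|^2\\
&\ge|B|^2+\frac{2Hf}{g}-2af-2H\mu-\frac32\big(\mu^2+a^2F^2\big)\\
&\ge\frac12\mu^2-6|H|\mu-\frac{2|H|}{s}-2aF-\frac32a^2F^2 .
\end{align*}
Now $\mu=aFs$. Dividing by $(aF)^2$ and using $aF\ge1$ gives
\[
\frac12s^2\le6|H|s+\frac{2|H|}{s}+\frac72 .
\]
If $s\ge1$, the right-hand side is at most $Cs/2$. So $s\le C$ in every case.
\end{proof}

\begin{cor}\label{cor:global}
Let $S$ be an entire $H$-surface with asymptotic boundary $\Gamma$. Then
\begin{equation}\label{eq:global}
|p\cdot N|\le C\,(2+p\cdot X)\qquad\text{for every }p\in D(\Gamma).
\end{equation}
Moreover, $S$ is complete and $\|N\|/\|X\|$ is bounded on $S$.
\end{cor}
\begin{proof}
For $p\in D(\Gamma)$, the function $F=2+h^{-1}\,p\cdot(\zeta,e^{iu})$ tends to $+\infty$ as $h\to0$. So we may let $R\to\infty$ in Lemma~\ref{lm:grad}, which gives \eqref{eq:global}. It follows that $|\nabla F|\le|f|+|g|\le(1+C)F$. Thus $\log F$ is proper and Lipschitz, and $S$ is complete. Finally, the non-empty open set $D(\Gamma)$ contains a basis of $\R^{2,2}$, and \eqref{eq:global} for these four vectors bounds $\|N\|/\|X\|$.
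\end{proof}

\begin{lemma}\label{lm:limit}
Let $0\le\epsilon_n\to0$ and $H_n\to H$. Let $u_n$ be a solution of $\mathcal H(u_n)=H_n$ on $\Omega_{\epsilon_n}$ with boundary value $\tau_n$. Suppose that $\tau_n\to\tau$ uniformly and that $|\tau|<\pi/2$. Then $u_n$ converges in $C^\infty_{loc}(\Omega)$ to a solution of $\mathcal H(u)=H$ with boundary value $\tau$.
\end{lemma}
\begin{proof}
The cap $\Omega_{\epsilon_n}$ is convex, so $u_n$ is $1$-Lipschitz. Extend it to a $1$-Lipschitz function on $\overline\Omega$. A subsequence converges uniformly to a function $u$ with boundary value $\tau$.

By \eqref{eq:o} the open set $D(\Gamma_\tau)$ is not empty, so it contains a basis of $\R^{2,2}$. Let $p$ belong to this basis. By uniform convergence there is $c>0$ such that, for large $n$, the graph of $u_n$ satisfies $p\cdot X_n\ge c/h$ wherever $h\le c$. Hence, for any fixed $R$, Lemma~\ref{lm:grad} applies to this graph when $n$ is large. The vectors $X_n$ are uniformly bounded over each compact subset of $\Omega$. Taking $R$ large, we see that the same is true of $p\cdot N_n$, and therefore of $N_n$.

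By \eqref{eq:v}, $|Du_n|$ is locally uniformly bounded away from $1$. By (R) the convergence is smooth and $u$ is a solution. By Proposition~\ref{prop:comp} the limit does not depend on the subsequence.
\end{proof}

\subsection*{The Dirichlet problem} It remains to supply solutions on large caps.

\begin{prop}\label{prop:dir}
Let $H\in\R$, and let $\tau$ be smooth with $|\tau'|<1$. For every sufficiently small $\epsilon>0$, equation \eqref{eq:cmc} has a solution on $\overline\Omega_\epsilon$ with boundary value $\tau$.
\end{prop}
\begin{proof}
Write $\epsilon=1/\cosh r$. For $s\in[0,1]$, consider the problem with mean curvature $sH$ and boundary value $\psi=s\tau$. The boundary of the graph is the curve
\[
\gamma(\theta)=(\sinh r\,e^{i\theta},\ \cosh r\,e^{i\psi(\theta)}).
\]
For large $r$ this curve is space-like, and its normal plane in $AdS_3$ is spanned by
\[
\nu_1=(\cosh r\,e^{i\theta},\ \sinh r\,e^{i\psi}),\qquad
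\nu_2=\frac{(i\psi'e^{i\theta},\ i\tanh r\,e^{i\psi})}{\sqrt{\tanh^2r-\psi'^2}} .
\]
These vectors satisfy $\nu_1\cdot\nu_1=-1$, $\nu_1\cdot\nu_2=0$ and $\nu_2\cdot\nu_2=1$.

\smallskip
\emph{Step 1: linear functions that support the boundary.} Put $\delta=1/(2+2|H|)$. Fix $\theta_0$ and a sign, and let
\[
p=\nu_1(\theta_0)-\tfrac12\gamma(\theta_0)\pm\sqrt{1+\delta^2}\;\nu_2(\theta_0).
\]
Then $p\cdot p=\frac14+\delta^2$, $p\cdot\gamma(\theta_0)=-\frac12$ and $p\cdot\gamma'(\theta_0)=0$. We claim that $p\cdot\gamma\ge-\frac12$ when $r$ is large, independently of $s$, $\theta_0$ and the sign.

As $r\to\infty$ the vector $\nu_2$ stays bounded. So $p\cdot\gamma(\theta)/\cosh^2r$ converges in $C^2$, uniformly in $s$ and $\theta_0$, to
\[
q(\theta)=\tfrac12\big[\cos(\psi(\theta)-\psi(\theta_0))-\cos(\theta-\theta_0)\big].
\]
We have $q(\theta_0)=0$ and $|\psi'|\le\max|\tau'|<1$. Hence there is $c>0$, independent of $s$ and $\theta_0$, such that $q''\ge c$ on an arc of fixed length centred at $\theta_0$, and $q\ge c$ off this arc. For large $r$, the function $p\cdot\gamma$ is therefore convex on the arc, with critical point $\theta_0$, and exceeds $p\cdot\gamma(\theta_0)$ elsewhere. This proves the claim. We fix such an $r$.

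\smallskip
\emph{Step 2: an a priori estimate.} Let $S$ be the graph of a solution $u$ on $\overline\Omega_\epsilon$, for some $s$. Then $f=p\cdot X\ge-\frac12$ on all of $S$. Otherwise $f$ has an interior minimum with $f<-\frac12$. There $f^2+g^2=\frac14+\delta^2$ by \eqref{eq:fg}, so $|g|<\delta$ and $\Delta f=2f+2sHg<0$, which is absurd.

The vector $\nu_1$ is the outward normal of the cylinder $\{|z|=\sinh r\}$. So the outward unit conormal of $S$ at $\gamma(\theta_0)$ has the form $\eta=\cosh\beta\,\nu_1+\sinh\beta\,\nu_2$. As $f$ is minimal at this point,
\[
0\ge df(\eta)=p\cdot\eta=-\cosh\beta\pm\sqrt{1+\delta^2}\,\sinh\beta .
\]
This holds for both signs, so $|\sinh\beta|\le1/\delta$. The normal $N=\pm(\sinh\beta\,\nu_1+\cosh\beta\,\nu_2)$ is thus bounded along $\partial S$, independently of $s$ and $u$. By \eqref{eq:v} the function $v$ is subharmonic, so it is bounded on $S$ by its boundary values. Therefore $|Du|$ is bounded away from $1$, independently of $s$ and $u$.

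\smallskip
\emph{Step 3: the continuity method.} The set of $s$ for which there is a solution on $\overline\Omega_\epsilon$ contains $0$, where $u=0$. It is closed by Step 2 and (R). It is open by the implicit function theorem in $C^{2,\alpha}$ and by (R). Indeed, the linearized operator is elliptic and has no term of order zero, so its Dirichlet problem is uniquely solvable \cite[Theorem 6.14]{GT}. Hence the set contains $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fol}]
After a translation in $t$ we have $\Gamma=\Gamma_\tau$ with $|\tau|<\pi/2$. Mollifying $(1-\frac1n)\tau$ gives smooth functions $\tau_n$ with $|\tau_n'|<1$ that converge uniformly to $\tau$. Proposition~\ref{prop:dir} gives solutions with boundary values $\tau_n$ on caps $\Omega_{\epsilon_n}$ with $\epsilon_n\to0$. By Lemma~\ref{lm:limit} they converge to a solution $u_H$ on $\Omega$ with boundary value $\tau$. Let $S_H$ be its graph.

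By Proposition~\ref{prop:comp}, $u_H$ is unique and strictly increasing in $H$. By Lemma~\ref{lm:limit} with $\epsilon_n=0$, it is continuous in $H$. Since $|u_H|<\pi$, the surfaces $S_H$ are pairwise disjoint in $AdS_3$. By Lemma~\ref{lm:inside} they lie in $D(\Gamma)$.

Let $p\in D(\Gamma)$, and move it to $o$ by an element of $G$. The images of the $S_H$ are entire $H$-surfaces with a common boundary. By \eqref{eq:o} and uniqueness, we may keep the same notation and assume that $p=o$ and $|\tau|\le c<\pi/2$. The function $b=\arcsin(h\sin c)-c$ has boundary value $-c$ and vanishes at the pole. By \eqref{eq:umb} and Proposition~\ref{prop:comp},
\[
u_{\tan c}\ge b,\qquad u_{-\tan c}\le-b .
\]
By continuity, some $u_H$ vanishes at the pole, that is, $p\in S_H$.

Thus $(y,H)\mapsto(y,u_H(y))$ is a continuous bijection from $\Omega\times\R$ onto $D(\Gamma)$. By invariance of domain it is a homeomorphism.
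\end{proof}

\section{The principal curvatures of an $H$-surface}\label{sec:curv}

Completeness was proved in Corollary~\ref{cor:global}. Since $K=\lambda^2-k^2$, the rest of part (iii) is contained in the next statement. Its first assertion is known for complete surfaces from \cite{Ish,KKN}.

\begin{prop}\label{prop:curv}
Every entire $H$-surface satisfies $\sup\lambda\le k$. If its asymptotic boundary is a quasi-circle, then $\sup\lambda<k$.
\end{prop}

We first show that entire $H$-surfaces cannot degenerate once a point and a normal are fixed.

\begin{lemma}\label{lm:norm}
Let $S$ be an entire $H$-surface through $o$ with $N(o)=(0,-i)$, written as the graph of a function $u$ that vanishes at the pole. Then its boundary value satisfies $|\tau|\le\arctan C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:inside} we may take for $p$ in \eqref{eq:global} any point $h^{-1}(\zeta,e^{iu})$ of $S$. Evaluating \eqref{eq:global} at $o$ gives $|\sin u|\le C(2h+\cos u)$. Let $h\to0$, and recall that $|\tau|<\pi/2$.
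\end{proof}

By the Codazzi equation, the traceless part of the second fundamental form of an $H$-surface is the real part of a holomorphic quadratic differential. The norm of this differential is a constant multiple of $\lambda$. Hence, where $\lambda>0$,
\begin{equation}\label{eq:simons}
\Delta\log\lambda=2K=2(\lambda^2-k^2).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:curv}]
Choose $x_n\in S$ with $\lambda(x_n)\to\lambda^*=\sup\lambda\in[0,\infty]$. Choose $A_n\in G$ sending $x_n$ to $o$ and $N(x_n)$ to $(0,-i)$. The boundary values $\tau_n$ of the surfaces $A_nS$ are $1$-Lipschitz. By Lemma~\ref{lm:norm}, a subsequence converges uniformly to a function $\tau_\infty$ with $|\tau_\infty|<\pi/2$. By Lemma~\ref{lm:limit}, $A_nS$ then converges smoothly to an entire $H$-surface $S_\infty$. So $\lambda^*$ is finite, and it is the maximum of $\lambda$ on $S_\infty$, attained at $o$. Equation \eqref{eq:simons} now gives $\lambda^*\le k$.

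Suppose that $\lambda^*=k$. On $S_\infty$ the function $\ell=\log(\lambda/k)\le0$ satisfies $\Delta\ell=2k^2(e^{2\ell}-1)\ge4k^2\ell$. By the strong maximum principle, $\lambda\equiv k$. Thus $S_\infty$ is flat. Its holomorphic differential has constant norm, so $B$ is parallel. It is also complete and simply connected, so it is a Euclidean plane with constant principal curvatures $H\pm k$.

Define $\alpha\in(0,\pi/2)$ by $\tan\alpha=H+k$. The surface
\[
(a,b)\longmapsto(\cos\alpha\sinh a+i\sin\alpha\sinh b,\ \cos\alpha\cosh a+i\sin\alpha\cosh b)
\]
has metric $\cos^2\alpha\,da^2+\sin^2\alpha\,db^2$ and principal curvatures $\tan\alpha=H+k$ and $-\cot\alpha=H-k$. A surface is determined by $I$, $B$ and one frame. After composing all the $A_n$ with a fixed rotation $(z,w)\mapsto(e^{i\beta}z,e^{i\alpha}w)$, we may therefore assume that $S_\infty$ is this surface. Its boundary value is given by $e^{i\tau_\infty(\theta)}=|\cos\theta|+i|\sin\theta|$, that is, $\tau_\infty(\theta)=\operatorname{dist}(\theta,\pi\Z)$.

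If the boundary of $S$ is a quasi-circle, then that of $A_nS$ is the graph of a homeomorphism $\phi_n$ satisfying \eqref{eq:qs} with $M$ independent of $n$. By \eqref{eq:pi},
\[
\phi_n\big(e^{i(\theta+\tau_n(\theta))}\big)=-e^{i(\theta-\tau_n(\theta))}.
\]
Now $\tau_\infty(\theta)$ equals $\theta$ on $[0,\frac\pi2]$ and $\theta-\pi$ on $[\pi,\frac{3\pi}2]$. It follows that $\phi_n$ tends to $-1$ on the open upper half-circle and to $1$ on the open lower half-circle. For $Q=(e^{i\pi/4},e^{3i\pi/4},e^{5i\pi/4},e^{7i\pi/4})$ we then have $cr(Q)=-1$ and $|cr(\phi_n(Q))|\to\infty$. This contradicts \eqref{eq:qs}, so $\lambda^*<k$.
\end{proof}

\section{Application to quasi-conformal extensions}\label{sec:appl}

The following proposition is part (iv), and completes the proof of the Main Theorem.

\begin{prop}
Let $S$ be an entire $H$-surface whose asymptotic boundary $\Gamma$ is the graph of a quasi-symmetric homeomorphism $\phi$. Then $\Pi_l$ and $\Pi_r$ are diffeomorphisms onto $\h^2$, and $\Phi=\Pi_r\circ\Pi_l^{-1}$ is an area-preserving quasi-conformal extension of $\phi$.
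\end{prop}
\begin{proof}
For a tangent vector $V$ of $S$,
\[
d\Pi_l(V)=(BV-\Pi_lV)X^{-1},\qquad d\Pi_r(V)=X^{-1}(BV-V\Pi_r).
\]
The maps $V\mapsto\Pi_lV$ and $V\mapsto V\Pi_r$ are linear isometries of $\R^{2,2}$ with square $-1$ that send $X$ to $N$. So each of them preserves the tangent plane of $S$ and acts on it as a rotation $J$ through a right angle. Up to an isometry, each differential is therefore
\[
B-J=(H-J)+(B-H).
\]
This is the sum of a direct similarity of ratio $k$ and an opposite similarity of ratio $\lambda$, so its singular values are $k\pm\lambda$.

By Proposition~\ref{prop:curv} we have $\lambda\le\lambda^*<k$. As $S$ is complete, $\Pi_l$ and $\Pi_r$ are covering maps, hence diffeomorphisms. The map $\Phi$ preserves area and is bi-Lipschitz with constant $(k+\lambda^*)/(k-\lambda^*)$.

It remains to find its boundary value. Let $y_n\in\h^2$ converge to $a\in S^1$, and put $x_n=\Pi_l^{-1}(y_n)$. This sequence diverges in $S$, so $\Pi_r(x_n)$ diverges in $\h^2$. Along a subsequence,
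\[
\frac{x_n}{\|x_n\|}\to\xi\in\Gamma,\qquad
\frac{\Pi_l(x_n)}{\|\Pi_l(x_n)\|}\to m_l,\qquad
\frac{\Pi_r(x_n)}{\|\Pi_r(x_n)\|}\to m_r .
\]
We have $\Pi_lX=N=X\Pi_r$, and $\|N\|/\|X\|$ is bounded by Corollary~\ref{cor:global}. Hence $m_l\,\xi=0=\xi\,m_r$. All three matrices have rank one, so
\[
a=\ker m_l=\im\xi=\pi_l(\xi),\qquad
\lim\Phi(y_n)=\im m_r=\ker\xi=\pi_r(\xi)=\phi(a).
\]
Every subsequence has a further subsequence of this kind, so $\Phi$ extends continuously by $\phi$. In particular $\Phi$ preserves orientation. Being bi-Lipschitz, it is quasi-conformal.
\end{proof}

\begin{oss}
The map $\Phi$ is the one studied in \cite[Section 6]{Tam}, where a local computation of Hopf differentials also identifies it as a landslide.
\end{oss}

\end{document}
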